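\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}\newcommand{\cE}{\mathcal E}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}\newcommand{\cX}{\mathcal X}\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}\newcommand{\cW}{\mathcal W}\newcommand{\cU}{\mathcal U}
\newcommand{\Sy}{\mathrm{Sym}_0}\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\dev}{dev}\DeclareMathOperator{\sym}{sym}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}
\newcommand{\assume}[1]{\begin{center}\fbox{\begin{minipage}{0.92\textwidth}#1\end{minipage}}\end{center}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The Navier--Stokes limit of simple fluids]{The Navier--Stokes limit of simple fluids with fading memory}
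\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The retardation theorem of Coleman and Noll approximates the stress of a simple fluid along a prescribed slow motion by the Newtonian and Rivlin--Ericksen stresses. We prove the corresponding statement for solutions of the time-dependent equations of motion. The fluid is incompressible, has no solvent viscosity, and adheres to the wall of a bounded domain. Its stress is a general nonlinear functional of the strain history, with a strongly positive relaxation modulus and a symmetric instantaneous elasticity. This covers the K-BKZ and Doi--Edwards fluids. Given a smooth Navier--Stokes flow of any size that starts from rest, we show that for short memory the viscoelastic flow exists on the same time interval and converges to it, with a rate, in every $C^k$ norm. The Rivlin--Ericksen expansion holds for solutions to every order that the decay of the memory allows. An example shows that the underlying stability theorem fails without the symmetry assumption.
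\end{abstract}
\maketitle

\section{Introduction}
In Noll's theory~\cite{Noll}, the stress in an incompressible simple fluid is determined, up to a pressure, by the history of the relative strain. If the memory acts on a time scale $\eps$, a flow started from rest obeys
\begin{equation}\label{ibvp}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\dv S^\eps[u]+f,\qquad \dv u=0&&\text{in }\Omega,\\
&u=u_b\ \text{ on }\partial\Omega,\qquad u=0\ \text{ for }t\le0,
\end{aligned}\right.
\end{equation}
with a tangential wall velocity $u_b$ and the stress
\[
S^\eps[u](t)=\eps^{-1}\cF\big(s\mapsto\log C_t(t-\eps s)\big).
\]
Here $C_t(\tau)$ is the Cauchy--Green tensor of the configuration at time $\tau$ relative to that at time $t$, and $\eps$ is the Weissenberg number. Equivalently, $\sqrt\eps\,u(\eps t,\sqrt\eps x)$ is a slow flow of the fixed fluid with $\eps=1$.

Coleman and Noll~\cite{CN} proved that, along a \emph{prescribed} motion and up to a pressure,
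\begin{equation}\label{CN}
S^\eps[u]=\nu A_1+\eps(\alpha_1A_2+\alpha_2A_1^2)+\dots,
\end{equation}
where $A_n=\partial_\tau^nC_t(\tau)|_{\tau=t}$ are the Rivlin--Ericksen tensors and $A_1=\nabla u+\nabla u^\top$. This is the usual justification for describing slow viscoelastic flow by the Navier--Stokes equations and the fluids of order $N$. It does not say whether the \emph{solutions} are close, and that is a singular perturbation problem. System \eqref{ibvp} is quasilinear hyperbolic, with wave speed of order $\eps^{-1/2}$. The first truncation of \eqref{CN} is parabolic. The second has $\alpha_1<0$ for the usual fluids, and then suffers from instability and nonexistence of solutions~\cite{CDM,Joseph}.

\subsection*{State of the art}
Renardy~\cite{Re84} pointed out that justifying the slow-flow expansions was a difficult and only partly solved problem. He constructed slow \emph{steady} flows for differential and integral models~\cite{Re84,Re88}. For time-dependent flows at fixed $\eps$, Slemrod~\cite{Slemrod} treated the linearized simple fluid. Local and small-data solutions for single-integral laws are obtained in~\cite{Kim,Re85,RHN}, and in~\cite{Chupin} in the presence of solvent viscosity.

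The limit $\eps\searrow0$ has been justified for particular models. Molinet and Talhouk~\cite{MT} treat Oldroyd fluids in the whole space or on the torus. Bresch and Prange~\cite{BP} treat weak solutions of several rate-type models, and Gatti, Giorgi, and Pata~\cite{GGP} treat a linear memory term. All three works use a solvent viscosity, which makes the momentum equation parabolic. Yong~\cite{Yong} needs none, but considers a compressible Maxwell-type system without boundaries. We know of no convergence theorem for time-dependent flows with a general stress functional, nor for general K-BKZ fluids without solvent viscosity.

\subsection*{Main results}
Theorem~\ref{thm:wp} shows that every smooth flow which solves \eqref{ibvp} up to a small residual is close to an exact solution, with constants independent of $\eps$. The flow itself need not be small. Two consequences follow.
\begin{itemize}
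\item Solutions of \eqref{ibvp} exist as long as the Navier--Stokes solution stays smooth, and converge to it (Theorem~\ref{thm:NS}). For K-BKZ fluids, the only decay required of the memory is that the viscosity be finite.
\item The expansion \eqref{CN} is valid for solutions to every order permitted by the decay of the memory (Theorem~\ref{thm:RE}).
\end{itemize}
Besides smoothness and fading memory, we assume that the relaxation modulus is strongly positive and that the instantaneous elasticity tensor is symmetric. The symmetry follows from the stress relation of Coleman's thermodynamics~\cite{Coleman}. It plays no role in \eqref{CN}, but Theorem~\ref{thm:wp} is false without it (Proposition~\ref{prop:counter}).

The main step is to split the linearized stress into a convolution with the relaxation modulus, a bounded symmetric instantaneous part, and a memory term that gains one time derivative on the scale $\eps$. We then estimate time derivatives first and recover spatial regularity from the equation, as in elastodynamics~\cite{HR}. Kaltenbacher, Meliani, and Nikoli\'c~\cite{KMN} carried out such a scheme uniformly in a memory kernel for nonlinear acoustic equations, with a bootstrap based on the positivity of the kernel. Transforming to solenoidal Lagrangian variables and concluding by a Nash--Moser iteration follows Lindblad~\cite{Lindblad}; see~\cite{TZ} for such iterations in singular limits.

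\subsection*{Organization of the paper}
Section~\ref{sec:model} contains the model and the assumptions. Section~\ref{sec:wp} proves uniform well-posedness, first for the linearized and then for the nonlinear problem. The limit is studied in Section~\ref{sec:limit}, and the counterexample is given in Section~\ref{sec:counter}.

\subsection*{Notational conventions}
The domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is bounded and smooth, and $0<T<\infty$. We put $Q=(-\infty,T]\times\overline\Omega$ and write $|\cdot|_k$ for the norm of $C^k(Q)$. A function is \emph{causal} if it vanishes for $t\le0$. Pressures have zero mean. We write $\Sy$ for the symmetric traceless matrices, $\dev$ for the traceless part, $\partial^\alpha$ for derivatives in time and space, and $V$ for the solenoidal fields in $H^1_0(\Omega)$. Constants $C$ never depend on $\eps$, nor on the parameter $\theta$ introduced below.

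\section{Modeling and relevant classes of fluids}\label{sec:model}
Let $y(t,X)$ be the flow of $u$, with $y=X$ for $t\le0$, and let $F=\nabla y$. Set
\begin{equation}\label{hist}
R(t,X,s)=F(t-\eps s,X)F(t,X)^{-1},\qquad J=\Lambda(R),\qquad\Lambda(R)=\dev\log(R^\top R).
\end{equation}
Then $J(s)=\log C_t(t-\eps s)$ and $S^\eps=\eps^{-1}\cF(J)$. We use the logarithmic strain because its histories form a linear space. Let $\mathcal H$ be the space of $C^1$ functions $Y:[0,\infty)\to\Sy$ with $Y(0)=0$ and $\|Y\|_{(0)}<\infty$, where
\[
\|Y\|_{(n)}=\sup_{s\geq0}\,(1+s)^{-n}\big(|Y(s)|+|Y'(s)|\big).
\]
A simple fluid is a $C^\infty$ map $\cF$ from $\mathcal O=\{J\in\mathcal H:\sup|J'|<1\}$ to $\Sy$ which is isotropic, that is, $\cF(OJO^\top)=O\cF(J)O^\top$ for orthogonal $O$. In particular, $\cF(0)=0$. Two classes serve as examples.

\subsubsection*{(I) K-BKZ fluids \cite{BKZ,RHN}}
Here
\[
\cF(J)=-2\int_0^\infty m(s)\nabla\cW(J(s))\,ds,
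\]
with a smooth isotropic potential $\cW(J)=\cW(0)+\frac14|J|^2+O(|J|^3)$. The memory function $m\not\equiv0$ is nonnegative, nonincreasing, and locally absolutely continuous on $(0,\infty)$, with $\int(1+s)m\,ds<\infty$. It may be unbounded. The choice $\cW=\frac12\tr e^{-J}$ gives Lodge's rubberlike liquid. The Doi--Edwards fluid with independent alignment~\cite{DE} has $m(s)\propto\sum_{j\text{ odd}}e^{-j^2s}$, and $\cW$ is $d+2$ times the mean of $\log|e^{-J/2}n|$ over unit vectors $n$.

\subsubsection*{(II) Functions of several integrals}
Here $\cF$ is an isotropic functional of the form
\[
\cF(J)=\phi\Big(\int_0^\infty m_1\Sigma_1(J)\,ds,\dots,\int_0^\infty m_n\Sigma_n(J)\,ds\Big),
\]
with smooth $\phi$ and $\Sigma_i$, and $\int(1+s)(|m_i|+|m_i'|)\,ds<\infty$.

\subsection*{Assumptions on the stress functional}
Below, $C$ may depend on $k$ and on a bound for $\|J\|_{(0)}$. The first assumption expresses fading memory.

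\assume{\textbf{(A1)} There are a scalar $m\in W^{1,1}_{\rm loc}(0,\infty)$ and a $C^\infty$ map $K:\mathcal O\to W^{1,1}(0,\infty;\mathrm{End}(\Sy))$ with $K(0)=0$ such that
\[
D\cF(J)Y=\int_0^\infty\big(K(J)(s)-m(s)\big)Y(s)\,ds .
\]
For some $\mu\in L^1(0,\infty)$, we have $(1+s)|m|+s|m'|\le\mu$, and for every $k\ge1$ the function $b=D^kK(J)[Y_1,\dots,Y_k]$ satisfies
\[
|b(s)|+|b'(s)|\le C\mu(s)\sup|Y_1'|\prod_{i\ge2}\|Y_i\|_{(0)} .
\]}

The relaxation modulus is $G(s)=\int_s^\infty m$, and the viscosity is $\nu=\int_0^\infty G=\int_0^\infty sm$. We require $G$ to be strongly positive in the sense of~\cite{NS}.

\assume{\textbf{(A2)} There is $c_0>0$ such that $\int_0^\infty G(s)\cos(\omega s)\,ds\ge c_0(1+\omega^2)^{-1}$ for all $\omega\in\mathbb R$.}

A sudden deformation $\Xi$ changes the history $R$ into $R\Xi^{-1}$, and produces the Piola stress $\cF(\Lambda(R\Xi^{-1}))\Xi^{-\top}$. Its derivative at $\Xi=I$ is the instantaneous elasticity tensor, which we define by
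\begin{equation}\label{elast}
\mathbb A(J)Z=\int_0^\infty\big(m(s)-K(J)(s)\big)\,D\Lambda(R(s))[R(s)Z]\,ds-\cF(J)Z^\top .
\end{equation}
The right-hand side depends on $R$ only through $J=\Lambda(R)$.

\assume{\textbf{(A3)} $\mathbb A(J)Z:Z'=\mathbb A(J)Z':Z$ for all $J\in\mathcal O$ and all matrices $Z,Z'$.}

Faster decay of the memory is needed only for the expansion to order $N\ge2$.

\assume{\textbf{(A4)}$_N$ $\ |D^k\cF(J)[Y_1,\dots,Y_k]|\le C\prod_i\|Y_i\|_{(n_i)}$ for all $k\ge1$ and all integers $n_i\ge0$ with $\sum_in_i\le N+1$.}

\section{Analysis of the equations of motion}\label{sec:wp}
Throughout this section, (A1)--(A3) hold. We fix a bounded subset $\cU$ of $C^\infty(Q)$ consisting of causal triples $(\bar u,\bar p,f)$, with $\bar u$ solenoidal and tangent to $\partial\Omega$. All constants are uniform over $\cU$. The residual of a triple is
\[
r^\eps=\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar p-\dv S^\eps[\bar u]-f .
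\]

\subsection{Lagrangian formulation and linearization}
Let $\bar y$ be the flow of $\bar u$, and extend $f$ smoothly to $x\in\mathbb R^d$. Let $\cX^k$ be the space of causal pairs $(w,q)\in C^k(Q)$ with $w=0$ on $\partial\Omega$ and $\int_\Omega q=0$. For $z\in\cX^6$, put $(y,\mathsf p)=(\bar y,\bar p\circ\bar y)+z$ and
\[
\Phi(z)=\Big(y_{tt}-\dv\big(\eps^{-1}\cF(J)F^{-\top}-\mathsf p\cof F\big)-f(t,y),\ \det F-1\Big),
\]
with $J$ as in \eqref{hist}. This is well defined for $|z|_6\le\eta$ if $\eta$ and $\eps$ are small. The function $\Phi(z)$ is causal, and $\Phi(0)=(r^\eps\circ\bar y,0)$. Its second component has zero mean, because $y=\bar y$ on $\partial\Omega$.

Fix numbers $\beta_j\ge1$. For $\theta\ge1$, we call $z$ \emph{$\theta$-regular} if
\begin{equation}\label{reg}
|z|_6\le\eta,\qquad|z|_j\le\beta_j\theta^{(j-6)_+}\quad\text{for all }j .
\end{equation}
A \emph{coefficient} is a matrix function $a$ with $|a|_j\le C_j\theta^{(j-2)_+}$ for all $j$. If $z$ is $\theta$-regular, smooth functions of $\mathsf p$ and of derivatives of $y$ of order at most four are coefficients. A \emph{memory operator} is an operator
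\[
\mathsf Bv(t)=\int_0^\infty b(t,X,s)v(t-\eps s)\,ds,\qquad|\partial^\alpha b|+|\partial_s\partial^\alpha b|\le C_\alpha\theta^{(|\alpha|-2)_+}\mu(s).
\]
With $G_\eps(t)=\eps^{-1}G(t/\eps)$, we define, for causal $v$,
\[
Mv(t)=(G_\eps*v_t)(t)=\frac1\eps\int_0^\infty m(s)\big(v(t)-v(t-\eps s)\big)\,ds .
\]
Let $M_0=(1+\eps\partial_t)^{-1}\partial_t$ be the same operator for $m(s)=e^{-s}$. We may assume that $\mu\ge(1+2s)e^{-s}$. Finally, set
\[
P=\frac F{\det F},\qquad\cZ W=\nabla(PW)F^{-1},\qquad\cE W=\dev\sym\cZ W .
\]
The formal adjoint of $\cZ$ is $\cZ^*\Sigma=-P^\top\dv(\Sigma F^{-\top})$.

\begin{lemma}\label{lem:lin}
\textup{(a)} If $z$ and $z+\zeta$ stay in a bounded subset of $\cX^{j+6}$ and in the $\eta$-ball of $\cX^6$, then
\[
|\Phi'(z)\zeta|_j\le C|\zeta|_{j+6},\qquad|\Phi(z+\zeta)-\Phi(z)-\Phi'(z)\zeta|_j\le C|\zeta|_{j+6}^2 .
\]
If $z$ is $\theta$-regular, then $|\Phi(z)|_j\le C_j\theta^j$.

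\textup{(b)} If $z$ is $\theta$-regular, then $\Phi'(z)(PW,q)=\big(P^{-\top}(\cL W+\nabla q),\ \dv W\big)$, where
\begin{gather*}
\cL W=\mathcal IW+2\cE^*M\cE W+\cZ^*(\mathsf A+\mathsf B)\cZ W,\\
\mathcal IW=P^\top(PW)_{tt}-P^\top\nabla f(t,y)PW .
\end{gather*}
Here $\mathsf A$ is a symmetric coefficient and $\mathsf B$ is a memory operator.
\end{lemma}

\begin{proof}
Put $\|Y\|_\eps=\sup|Y|+\eps^{-1}\sup|Y'|$, and suppose that $\|J\|_\eps\le C$. For $k\ge0$ and $b=D^kK(J)[Y_1,\dots,Y_k]$, assumption (A1) gives
\begin{equation}\label{gain}
|b|+|b'|\le C\eps\mu\prod_i\|Y_i\|_\eps,\qquad|D^k\cF(J)[Y_1,\dots,Y_k]|\le C\eps\prod_i\|Y_i\|_\eps .
\end{equation}
For $k=0$, we have integrated along the segment from $0$ to $J$. For the term containing $m$, we have used $|Y(s)|\le s\sup|Y'|$.

Let $\phi$ be smooth with $\phi(I)=0$, for instance $\phi=\Lambda$. Every derivative of $\phi(R)$ with respect to $t$, $X$, or $z$ vanishes at $s=0$. Differentiating it in $s$ produces a factor $\eps$ and one more time derivative. Hence, for $\theta$-regular $z$,
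\begin{equation}\label{phiR}
\|\partial^\alpha\phi(R)\|_\eps\le C_\alpha\theta^{(|\alpha|-4)_+}.
\end{equation}
Likewise, on bounded sets of $z$, the first and second variations of $\partial^\alpha\phi(R)$ in a direction $\zeta$ have $\|\cdot\|_\eps$-norms at most $C|\zeta|_{|\alpha|+2}$ and $C|\zeta|_{|\alpha|+2}^2$. By \eqref{gain}, every term in the chain rule for $\cF(J)$ carries a factor $\eps$. This proves (a).

For (b), let $w=PW$ and $Z=\nabla w\,F^{-1}=\cZ W$. The variations of $R$ and $F^{-\top}$ are $Z(t-\eps s)R-RZ(t)$ and $-Z^\top F^{-\top}$. Put $\Gamma(R)Z=D\Lambda(R)[ZR]$. By \eqref{elast}, the variation of $\eps^{-1}\cF(J)F^{-\top}$, multiplied on the right by $F^\top$, equals
\[
\frac1\eps\mathbb A(J)Z(t)+\frac1\eps\int_0^\infty\big(K(J)(s)-m(s)\big)\Gamma(R(s))Z(t-\eps s)\,ds .
\]
Now $\Gamma(I)=2\dev\sym$ and $\mathbb A(0)=G(0)\Gamma(I)$. The expression is therefore
\[
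2M\cE W+\eps^{-1}\big(\mathbb A(J)-\mathbb A(0)\big)Z+\mathsf BZ,
\]
where $\mathsf B$ has the kernel
\[
b=\eps^{-1}\big\{K(J)\Gamma(R)-m\,(\Gamma(R)-\Gamma(I))\big\}.
\]
By \eqref{gain}, by \eqref{phiR} with $\phi=\Gamma-\Gamma(I)$, and by $(1+s)|m|+s|m'|\le\mu$, this is the kernel of a memory operator. The same bounds, applied to \eqref{elast}, show that $\eps^{-1}(\mathbb A(J)-\mathbb A(0))$ is a coefficient. Including the variation of $\cof F$, we obtain
\[
\mathsf AZ=\eps^{-1}\big(\mathbb A(J)-\mathbb A(0)\big)Z-\mathsf p\det F\,\big((\tr Z)I-Z^\top\big),
\]
which is symmetric by (A3). Finally, Piola's identity gives $\dv(q\cof F)=P^{-\top}\nabla q$ and $\cof F:\nabla w=\dv W$.
\end{proof}

\subsection{Uniform well-posedness of the linearized problem}
Let $\gamma\ge1$ and $\eps\gamma\le1$. In this subsection, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2((0,T)\times\Omega)$ with the weight $e^{-2\gamma t}$, and $\|\cdot\|_{H^l}$ is the corresponding norm of $L^2(0,T;H^l(\Omega))$. We also write
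\[
\|v\|_T=e^{-\gamma T}\|v(T)\|_{L^2(\Omega)},\qquad[v]^2=\|v\|^2+\eps\|v\|_T^2,\qquad\|v\|_*=\|v\|+\eps\|v_t\| .
\]

\begin{lemma}\label{lem:M}
The operator $M$ is invertible. For causal $v$ and $g$, with constants independent of $\gamma$ and $T$,
\begin{gather}
C^{-1}\|M_0v\|\le\|Mv\|\le C\|M_0v\|,\qquad\|Mv\|_*\le C\|v_t\|,\qquad\langle Mv,v_t\rangle\ge\tfrac{c_0}2[M_0v]^2,\label{M1}\\
\gamma\|v\|\le2\|M_0v\|,\qquad\gamma^{1/2}\|v\|_T\le C[M_0v],\label{M2}\\
[g]\le C\|g\|_*,\qquad|\langle g,v_t\rangle|\le C\|g\|_*[M_0v],\qquad\|\mathsf Bv\|_*\le C\|v\|,\label{M3}
\end{gather}
where $\mathsf B$ is any memory operator. If $z$ is $\theta$-regular and $a$ is a smooth function of $\nabla y$ and $\nabla^2y$, then $Ma-aM$ and $M_0a-aM_0$ are memory operators.
\end{lemma}

\begin{proof}
Let $\hat G$ be the Laplace transform of $G$. By (A2) and the maximum principle,
\[
\re\hat G(\lambda)\ge c_0\re(1+\lambda)^{-1}>0\quad\text{for }\re\lambda\ge0 .
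\]
In this half-plane, $\lambda\hat G(\lambda)=G(0)-\hat m(\lambda)\to G(0)$ as $|\lambda|\to\infty$, and real $\lambda$ show that $G(0)\ge c_0$. Thus $(1+\lambda)\hat G(\lambda)$ and its reciprocal are bounded there.

The symbols of $M$ and $M_0$ are $\lambda\hat G(\eps\lambda)$ and $\lambda/(1+\eps\lambda)$. Plancherel's theorem on $\re\lambda=\gamma$ and causality give the invertibility of $M$, the equivalence in \eqref{M1}, and
\[
\|M_0v\|\le\|v_t\|,\qquad\langle Mv,v_t\rangle\ge c_0\langle M_0v,v_t\rangle .
\]
Also, $\eps\|Mv_t\|\le2\|m\|_{L^1}\|v_t\|$. With $U=M_0v$, we have $v_t=U+\eps U_t$, so that $\langle U,v_t\rangle\ge\frac12[U]^2$. This proves \eqref{M1}. The identity $v=\eps U+\int_0^tU$ gives \eqref{M2}.

Next, $\|g\|_T^2\le2\|g\|\|g_t\|$, and integration by parts yields
\[
|\langle g,v_t\rangle|\le\big((1+2\eps\gamma)\|g\|+\eps\|g_t\|\big)\|U\|+\eps\|g\|_T\|U\|_T .
\]
This gives the first two bounds in \eqref{M3}. The third follows from Young's convolution inequality, the bound $|b(t,X,0)|\le C\|\mu\|_{L^1}$, and
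\[
\eps\partial_t\mathsf Bv=b(t,X,0)v(t)+\int_0^\infty(\eps\partial_tb+\partial_sb)\,v(t-\eps s)\,ds .
\]
Finally, $Ma-aM$ has the kernel $\eps^{-1}m(s)(a(t)-a(t-\eps s))$, which satisfies the required bounds. The same applies to $M_0$.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $k_1\ge3$. There are $\eta,\eps_0,\theta_*,C>0$ with the following property. Let $\eps\le\eps_0$, $\theta\ge\theta_*$, and $3\le k\le k_1$, and let $z$ be $\theta$-regular. For every causal $(h,g)\in C^{k+8}(Q)$ with $\int_\Omega g=0$, the equation $\Phi'(z)\zeta=(h,g)$ has a solution $\zeta\in\cX^k$. It is unique in $\cX^3$ and satisfies
\begin{equation}\label{tame}
|\zeta|_k\le C\sum_{j\le k+8}\theta^{k+8-j}|(h,g)|_j .
\end{equation}
\end{proposition}

\subsection*{Discussion of the statement}
The proof uses only finitely many derivatives of $z$. It is enough that $z\in\cX^{j_0}$ and that \eqref{reg} holds for $j\le j_0$, where $j_0$ depends only on $k_1$. The same constants work when $T$ is replaced by a smaller final time. Both facts will be used for nonlinear uniqueness.

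\begin{proof}
\emph{Step 1: Reduction to $g=0$.} We use the regularity theory of the Stokes system~\cite[Ch.~I, \S2]{Temam}. For a force in $H^l$ and a prescribed divergence in $H^{l+1}$ of mean zero, $l\ge-1$, the solution with zero boundary values is bounded in $H^{l+2}\times H^{l+1}$ by the data.

Let $W_0(t)$ be the solution with zero force and divergence $g(t)$. Then $\|W_0\|_{H^j(Q)}\le C|g|_j$. Since $\|Mv\|\le C\|v_t\|$, the operator $\cL$ costs at most three derivatives, and so
\[
\|P^\top h-\cL W_0\|_{H^j(Q)}\le C\sum_{i\le j+3}\theta^{j+3-i}|(h,g)|_i .
\]
By the embedding $H^{k+3}(Q)\subset C^k(Q)$, it suffices to solve
\begin{equation}\label{linW}
\cL W+\nabla q=h,\qquad W(t)\in V,\qquad W\text{ causal},
\end{equation}
for causal $h\in H^{n+2}(Q)$, $n\le k_1+3$, with the bound
\begin{equation}\label{goal}
\|W\|_{H^n(Q)}+\|q\|_{H^n(Q)}\le C\sum_{j\le n+2}\theta^{n+2-j}\|h\|_{H^j(Q)} .
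\end{equation}

\emph{Step 2: Energy estimate.} Write $\nabla_1W=(W,\nabla W)$, so that $\cE W=e\nabla_1W$ for a coefficient $e$. Put
\[
\cN(W)^2=\gamma\|W_t\|^2+[M_0\nabla_1W]^2 .
\]
We claim that, for $\gamma$ large and $W$ causal with values in $V$,
\begin{equation}\label{energy}
\langle\cL W,W_t\rangle\ge c\,\cN(W)^2 ,
\end{equation}
with $c>0$ independent of $\eps$, $\theta$, and $\gamma$.

Let $\bar\cE$ be the operator $\cE$ at $z=0$. For $U\in V$, the matrix $\bar\cE U$ is the symmetric gradient of the solenoidal field $(\nabla\bar y\,U)\circ\bar y^{-1}$, composed with $\bar y$. Korn's inequality therefore holds for $\bar\cE$ on $V$, and also for $\cE$ if $\eta$ is small. We apply it to $M_0W(t)\in V$. The commutator of $M_0$ and $e$ is a memory operator, so \eqref{M2} and \eqref{M3} give
\[
\big[M_0\cE W-\cE M_0W\big]\le C\|\nabla_1W\|\le C\gamma^{-1}[M_0\nabla_1W].
\]
Hence $[M_0\cE W]$ and $[M_0\nabla_1W]$ are comparable for large $\gamma$. By \eqref{M1},
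\begin{align*}
2\langle M\cE W,\cE W_t\rangle&=2\langle M\cE W,(\cE W)_t\rangle-2\langle M\cE W,e_t\nabla_1W\rangle\\
&\ge(c-C\gamma^{-1})[M_0\nabla_1W]^2 .
\end{align*}
Since $\mathsf A$ is symmetric, integration by parts in time and \eqref{M2} yield
\[
|\langle\mathsf A\cZ W,\cZ W_t\rangle|\le C\big(\|\nabla_1W\|_T^2+\gamma\|\nabla_1W\|^2\big)\le C\gamma^{-1}[M_0\nabla_1W]^2 .
\]
By \eqref{M3} and \eqref{M2},
\[
|\langle\mathsf B\cZ W,\cZ W_t\rangle|\le C\|\nabla_1W\|\,[M_0\nabla_1W]\le C\gamma^{-1}[M_0\nabla_1W]^2 .
\]
Finally, $\langle\mathcal IW,W_t\rangle\ge(c\gamma-C)\|W_t\|^2$, because $P^\top P$ is uniformly positive and $\|W\|\le\gamma^{-1}\|W_t\|$. This proves \eqref{energy}, and with it the uniqueness claim.

\emph{Step 3: Time derivatives.} The Galerkin approximations of \eqref{linW} in finite-dimensional subspaces of $V$ solve linear Volterra systems of second order. They exist up to time $T$, are causal, and have $n+4$ time derivatives in $L^2$. We denote them again by $W$, and put $W_j=\partial_t^jW$.

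For $j\le n+2$, differentiate the Galerkin equation $j$ times and test with $\partial_tW_j$. Consider a term in which $i\ge1$ derivatives fall on the coefficients and kernels, and let $l=j-i$. If it comes from $\mathcal I$, it has the form $\langle\tilde h,\partial_tW_j\rangle$ with
\[
\|\tilde h\|\le C\theta^{i-1}\gamma^{-1/2}\big(\cN(W_l)+\cN(W_{l+1})\big).
\]
Otherwise it has the form $\langle\tilde g,\partial_t\nabla_1W_j\rangle$. The principal case is
\[
\tilde g=(\partial_t^{i_1}e)^\top M\big(\partial_t^{i_2}e\,\nabla_1W_l\big),\qquad i_1+i_2=i .
\]
In this case, and also for the terms containing $\mathsf A$ or $\mathsf B$, Lemma~\ref{lem:M} gives
\[
\|\tilde g\|_*\le C\theta^{i-1}\big(\|\nabla_1W_l\|+\|\nabla_1W_{l+1}\|\big)\le C\theta^{i-1}\gamma^{-1}\big(\cN(W_l)+\cN(W_{l+1})\big).
\]
By \eqref{energy} and \eqref{M3},
\[
\theta^{-j}\cN(W_j)\le C\theta^{-j}\|\partial_t^jh\|+C\gamma^{-1}\sum_{l\le j}\theta^{-l}\cN(W_l).
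\]
Summing over $j$ and taking $\gamma$ large, we find
\begin{equation}\label{time}
\sum_{j\le n+2}\theta^{-j}\|\partial_t^jW\|_{H^1}\le C\sum_{j\le n+2}\theta^{-j}\|\partial_t^jh\| .
\end{equation}
A weak limit solves \eqref{linW} and satisfies \eqref{time}. The pressure is given by de Rham's theorem.

\emph{Step 4: Spatial regularity.} Define
\[
\|v\|_{i,l}=\sum_{i'\le i,\ l'\le l}\theta^{-i'-l'}\|\partial_t^{i'}v\|_{H^{l'}},
\]
and let $\|v\|_{i,l}^+$ be the same sum with $H^{l'+2}$ in place of $H^{l'}$. The function $U=MW$ takes values in $V$ and solves
\begin{gather*}
2\bar\cE^*\bar\cE U+\nabla q=h-\mathcal IW+\mathcal TU,\\
\mathcal T=2(\bar\cE^*\bar\cE-\cE^*\cE)-\big\{2\cE^*(M\cE-\cE M)+\cZ^*(\mathsf A+\mathsf B)\cZ\big\}M^{-1}.
\end{gather*}
The left-hand side is the Stokes operator pulled back by the smooth map $\bar y(t)$. Its solution operator $\mathcal G$ is therefore bounded from $\|\cdot\|_{H^{-1}}$ to $\|\cdot\|_{H^1}$, and from $\|\cdot\|_{i,l}$ to $\|\cdot\|_{i,l}^+$. The pressure gradient is bounded in $\|\cdot\|_{i,l}$.

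Both parts of $\mathcal T$ have order two in $X$. The coefficients of the first part are $O(\eta)$ in the supremum norm. The second part contains $M^{-1}$, which commutes with derivatives and has norm at most $C\gamma^{-1}$. After the divergences are expanded, each derivative of order $j\ge1$ of a coefficient is $O(\theta^{j-1})$, and of a kernel $O(\theta^{j-1}\mu)$. Leibniz's rule then gives
\[
\|\mathcal TU\|_{H^{-1}}\le C(\eta+\gamma^{-1})\|U\|_{H^1},\qquad\|\mathcal TU\|_{i,l}\le C(\eta+\theta^{-1}+\gamma^{-1})\|U\|_{i,l}^+ .
\]
We now fix $\eta$ small, $\theta_*$ and $\gamma$ large, and $\eps_0\le\gamma^{-1}$. Then $\mathcal{GT}$ is a contraction for $\|\cdot\|_{H^1}$ and for all $\|\cdot\|_{i,l}^+$ with $i+l\le n$. If $\|h-\mathcal IW\|_{i,l}$ is finite, the Neumann series for $U$ converges in both norms. Applying $M^{-1}$, we get
\begin{equation}\label{boot}
\|W\|_{i,l}^++\|\nabla q\|_{i,l}\le C\|h\|_{i,l}+C\theta^2\|W\|_{i+2,l}
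\end{equation}
whenever the right-hand side is finite. For $l\le1$, the last term is controlled by \eqref{time}. For $l\ge2$, we have
\[
\theta^2\|W\|_{i+2,l}\le\theta^2\|W\|_{i+2,1}+\|W\|_{i+2,l-2}^+ .
\]
Induction on $l$, over all pairs with $i+l\le n$, bounds the left-hand side of \eqref{boot} by $C\sum_{j\le n+2}\theta^{2-j}\|h\|_{H^j(Q)}$. Multiplying by $\theta^n$ gives \eqref{goal}.
\end{proof}

\subsection{Uniform well-posedness of the nonlinear problem}
\begin{theorem}\label{thm:wp}
Assume \textup{(A1)--(A3)}, and let $k\ge31$. There are $\eps_0,\delta,C>0$ with the following property. If $\eps\le\eps_0$, $(\bar u,\bar p,f)\in\cU$, and $|r^\eps|_0\le\delta$, then \eqref{ibvp} with $u_b=\bar u|_{\partial\Omega}$ has a solution $(u,p)\in C^k(Q)$. It is unique in $C^{31}(Q)$ and satisfies
\begin{equation}\label{stab}
|u-\bar u|_k+|p-\bar p|_k\le C|r^\eps|_{k+9} .
\end{equation}
\end{theorem}

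\begin{proof}
We use Moser's iteration~\cite{Moser}. Let $\kappa\ge k+29$ be at least as large as the number $j_0$ that belongs to $k_1=3$ in Proposition~\ref{prop:lin}. Put $a=10(\kappa+8)$.

\emph{Smoothing operators.} There are linear operators $\Pi_\theta:\cX^6\to\bigcap_j\cX^j$ such that
\begin{gather*}
|\Pi_\theta\zeta|_j\le\beta_j\theta^{(j-6)_+}|\zeta|_6\ \text{ for all }j,\\
|\Pi_\theta\zeta|_\kappa\le C|\zeta|_\kappa,\qquad|\zeta-\Pi_\theta\zeta|_6\le C\theta^{6-4a}|\zeta|_{4a} .
\end{gather*}
To construct them, extend $\zeta$ across $\partial\Omega$ by Seeley's operator~\cite{Seeley}. Convolve at scale $\theta^{-1}$ with a test function that is supported in $t>0$, has integral one, and has vanishing moments of orders $1,\dots,4a$. From the first component, subtract its boundary values, extended along normals and cut off. From the second, subtract its mean. These two corrections are bounded in every $C^j$ and leave elements of $\cX^6$ unchanged. We use the resulting $\beta_j$ in \eqref{reg}, and choose $\eta$, $\eps_0$, $\theta_*$ so that Proposition~\ref{prop:lin} holds for both $k_1=3$ and $k_1=4a$.

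\emph{Existence.} Let $\theta_0\ge\theta_*$ be large, $\theta_{n+1}=\theta_n^{3/2}$, and $\delta=\theta_0^{-a}$. Starting from $z_0=0$, define
\[
\zeta_n=-\Phi'(z_n)^{-1}\Phi(z_n),\qquad z_{n+1}=z_n+\Pi_{\theta_{n+1}}\zeta_n .
\]
We show by induction that $z_n$ is $\theta_n$-regular and that $|\Phi(z_n)|_0\le\theta_n^{-a}$. This holds for $n=0$. Suppose that it holds up to $n$. By Lemma~\ref{lem:lin}(a), $|\Phi(z_n)|_j\le C_j\theta_n^j$. Interpolation between $C^0$ and $C^a$ gives
\[
|\Phi(z_n)|_j\le C\theta_n^{j-9a/10}\quad\text{for }j\le\kappa+8 .
\]
Estimate \eqref{tame} then yields
\[
|\zeta_n|_\kappa\le C\theta_n^{-4a/5},\qquad|\zeta_n|_{4a}\le C\theta_n^{4a+8}.
\]
Hence $\sum_{i\le n}|\zeta_i|_\kappa\le C\theta_0^{-4a/5}$. For large $\theta_0$, the first two properties of $\Pi_\theta$ show that $z_{n+1}$ is $\theta_{n+1}$-regular. By Lemma~\ref{lem:lin}(a) again,
\[
|\Phi(z_{n+1})|_0\le C|\zeta_n|_\kappa^2+C|\zeta_n-\Pi_{\theta_{n+1}}\zeta_n|_6\le C\theta_n^{-8a/5}+C\theta_n^{17-2a}\le\theta_n^{-3a/2}
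\]
if $\theta_0$ is large. This closes the induction. Thus $z_n\to z$ in $\cX^\kappa$, with $\Phi(z)=0$ and $|z|_\kappa\le C\theta_0^{-4a/5}$.

\emph{The estimate.} We have $\Phi'(0)z=-\Phi(0)-\{\Phi(z)-\Phi(0)-\Phi'(0)z\}$. Proposition~\ref{prop:lin} at the point $0$ with $\theta=\theta_*$, Lemma~\ref{lem:lin}(a), and interpolation give
\[
|z|_{k+1}\le C|r^\eps|_{k+9}+C|z|_{k+15}^2\le C|r^\eps|_{k+9}+C|z|_{k+1}|z|_{k+29}.
\]
The last term is absorbed if $\theta_0$ is large.

The map $y(t,\cdot)$ has Jacobian one and agrees on $\partial\Omega$ with the diffeomorphism $\bar y(t,\cdot)$. It is therefore a diffeomorphism of $\overline\Omega$; see~\cite[Theorem 5.5-2]{Ciarlet}. The functions $u=y_t\circ y^{-1}$ and $p=\mathsf p\circ y^{-1}$ solve \eqref{ibvp} and satisfy \eqref{stab}.

\emph{Uniqueness.} Another solution in $C^{31}$ gives a zero $z+\zeta\in\cX^{31}$ of $\Phi$. Let $\omega(\tau)$ be the $C^{31}$ norm of $\zeta$ on $\{t\le\tau\}$, and suppose that $\omega(\tau)$ is small. Apply Proposition~\ref{prop:lin} at $z$, with $\theta=\theta_*$ and final time $\tau$. Together with Lemma~\ref{lem:lin}(a) and interpolation, it gives
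\[
|\zeta|_3\le C|\zeta|_{17}^2\le C\omega(\tau)|\zeta|_3\quad\text{on }\{t\le\tau\},
\]
with $C$ independent of $\tau$. Hence $\omega(\tau)=0$. Since $\omega$ is continuous and $\omega(0)=0$, it vanishes identically.
\end{proof}

\subsection*{Verifying the assumptions for relevant classes of fluids}
In class (I), we have $K(J)(s)=m(s)\big(\mathrm{Id}-2\nabla^2\cW(J(s))\big)$. Since $|Y_1(s)|\le s\sup|Y_1'|$ and $\int s|m'|=\int m$, assumption (A1) holds with $\mu=(1+s)m+s|m'|$.

For (A2), note that
\[
\omega^2\int_0^\infty G(s)\cos(\omega s)\,ds=\int_0^\infty(1-\cos\omega s)|m'(s)|\,ds .
\]
The right-hand side is positive for $\omega\ne0$, and bounded below as $|\omega|\to\infty$ by the Riemann--Lebesgue lemma. At $\omega=0$, the cosine transform equals $\nu>0$.

For (A3), isotropy implies that $\nabla\cW(J)$ commutes with $J$. It follows that
\[
\partial_\Xi\cW(\Lambda(R\Xi^{-1}))=-2\nabla\cW(\Lambda(R\Xi^{-1}))\,\Xi^{-\top}.
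\]
Thus $\mathbb A(J)$ is the Hessian of $\Xi\mapsto\int m\,\cW(\Lambda(R\Xi^{-1}))\,ds$ at $\Xi=I$, and is symmetric. Assumption (A4)$_N$ holds if $\int s^{N+1}m<\infty$. In particular, the Doi--Edwards fluid satisfies all assumptions for every $N$.

In class (II), the chain rule gives (A1) with $\mu=C\sum_i(1+s)(|m_i|+|m_i'|)$. The kernel of $D\cF(0)$ is scalar by isotropy, and (A2) is a condition on this kernel. Assumption (A4)$_N$ holds if $\int s^{N+1}|m_i|<\infty$ for all $i$. If $\cF(J)=\partial_\Xi\Psi(\Lambda(R\Xi^{-1}))|_{\Xi=I}$ for a scalar free energy $\Psi$ of the same form, then $\mathbb A$ is again a Hessian and (A3) holds.

\section{Limiting behavior as the memory time vanishes}\label{sec:limit}
It remains to estimate residuals. For this we need the Coleman--Noll expansion in $C^k$ norms. Put
\[
\rho(\eps)=\int_0^\infty\mu(s)\min\{1,\eps s\}\,ds,
\]
which tends to zero with $\eps$ by dominated convergence.

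\begin{lemma}\label{lem:CN}
Assume \textup{(A1)}. Let $u$ range over a bounded subset of $C^\infty(Q)$ of causal solenoidal fields tangent to $\partial\Omega$. Then, for small $\eps$ and every $k$,
\[
|S^\eps[u]-\nu A_1|_k\le C_k\rho(\eps).
\]
If \textup{(A4)}$_N$ also holds, there are isotropic polynomials $S_n(A_1,\dots,A_n)$, determined by $\cF$, such that
\[
\Big|S^\eps[u]-\sum_{n=1}^N\eps^{n-1}S_n\Big|_k\le C_k\eps^N .
\]
Here $S_1=\nu A_1$ and $S_2=\dev(\alpha_1A_2+\alpha_2A_1^2)$, with $\alpha_1=-\int_0^\infty sG(s)\,ds$.
\end{lemma}

\begin{proof}
We may work in Lagrangian coordinates. Let $\cJ(\sigma)=\log C_t(t-\sigma)$, so that $J(s)=\cJ(\eps s)$. All derivatives of $\cJ$ in $(t,X,\sigma)$ are bounded, and $\cJ$ is constant for $\sigma\ge T$. Moreover, $\cJ(0)=0$, $\cJ'(0)=-A_1$, and $\cJ^{(n)}(0)$ is a polynomial in $A_1,\dots,A_n$. By (A1),
\[
S^\eps-\nu A_1=-\frac1\eps\int_0^\infty m(s)\big(\cJ(\eps s)+\eps sA_1\big)\,ds+\frac1\eps\int_0^1\!\!\int_0^\infty K(\tau J)(s)J(s)\,ds\,d\tau .
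\]
We have $|\partial^\alpha(\cJ(\sigma)+\sigma A_1)|\le C\sigma\min\{1,\sigma\}$ and $|\partial^\alpha J|\le C\min\{1,\eps s\}$. By \eqref{gain}, also $|\partial^\alpha K(\tau J)|\le C\eps\mu$. The first claim follows.

For $\eps>0$, the derivative $\partial_\eps^n\cF(J)$ is a linear combination of terms
\[
D^l\cF(J)[Y_{n_1},\dots,Y_{n_l}],\qquad Y_i(s)=s^i\cJ^{(i)}(\eps s),\qquad n_1+\dots+n_l=n .
\]
Since $\|Y_i\|_{(i)}\le C$, assumption (A4)$_N$ bounds these terms and their $(t,X)$-derivatives for $n\le N+1$. So $\cF(J)$ has a Taylor expansion at $\eps=0$, with remainder $O(\eps^{N+1})$ in every $C^k$.

To identify the coefficients, let $n\le N$, and let $\chi$ be a cut-off function equal to one near $0$. We have
\[
\|J\|_{(1)}+\|Y_i-s^i\chi(\eps s)\cJ^{(i)}(0)\|_{(i+1)}\le C\eps .
\]
Up to $O(\eps)$, we may therefore replace $D^l\cF(J)$ by $D^l\cF(0)$, and $Y_i$ by $s^i\chi(\eps s)\cJ^{(i)}(0)$. This leaves isotropic multilinear maps on $\Sy$, evaluated at the $\cJ^{(n_i)}(0)$. These maps are independent of $u$ and bounded in $\eps$, so they converge along a sequence $\eps\to0$. This gives the polynomials $S_n$.

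For $n=2$, we have $\cJ''(0)=A_2-A_1^2$ and $\frac12\int s^2m=\int sG$. An isotropic quadratic map on $\Sy$ is a multiple of $A\mapsto\dev A^2$. This gives the form of $S_2$.
\end{proof}

\subsection{The Newtonian limit}
Let $(u^0,p^0)\in C^\infty(Q)$ be a causal solution of
\begin{equation}\label{NSE}
\partial_tu^0+u^0\cdot\nabla u^0+\nabla p^0=\nu\Delta u^0+f,\qquad\dv u^0=0,\qquad u^0|_{\partial\Omega}=u_b .
\end{equation}
No smallness is assumed. Any solution that is smooth on $[0,T]\times\overline\Omega$ is the final part of a causal one: extend it backward in time, cut it off, define $f$ and $u_b$ by \eqref{NSE}, and shift the time origin.

\begin{theorem}\label{thm:NS}
Assume \textup{(A1)--(A3)}, and let $k\ge31$. For all sufficiently small $\eps$, problem \eqref{ibvp} has a unique solution $(u^\eps,p^\eps)\in C^k(Q)$, and
\[
|u^\eps-u^0|_k+|p^\eps-p^0|_k\le C\rho(\eps)\to0\quad\text{as }\eps\searrow0 .
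\]
\end{theorem}

\begin{proof}
The residual of $(u^0,p^0,f)$ is $\dv(\nu A_1-S^\eps[u^0])$. By Lemma~\ref{lem:CN}, it is $O(\rho(\eps))$ in every $C^j$. Apply Theorem~\ref{thm:wp}.
\end{proof}

For K-BKZ fluids, integration by parts gives
\[
\rho(\eps)\le C\int_0^\infty G(s)\min\{1,\eps s\}\,ds=C\,\|1*(G_\eps-\nu\delta_0)\|_{L^1(0,1)} .
\]
This is the distance between kernels that controls the singular limits in~\cite{KMN}. It is $O(\eps)$ if $\int sG<\infty$, and $O(\eps^\beta)$ if $G(s)=O(s^{-1-\beta})$ with $0<\beta<1$.

\subsection{The Rivlin--Ericksen expansion}
The fluid of order $N$ is governed by
\begin{equation}\label{orderN}
\partial_tv+v\cdot\nabla v+\nabla q=\dv\sum_{n=1}^N\eps^{n-1}S_n[v]+f .
\end{equation}
Its initial-value problem may be ill-posed, so we work with its asymptotic solutions.

\begin{theorem}\label{thm:RE}
In the setting of Theorem~\ref{thm:NS}, assume also \textup{(A4)}$_N$. Let $(v^\eps,q^\eps)$ be causal and bounded in $C^\infty(Q)$, with $\dv v^\eps=0$ and $v^\eps|_{\partial\Omega}=u_b$. If they satisfy \eqref{orderN} up to $O(\eps^N)$ in every $C^j$, then, for small $\eps$,
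\[
|u^\eps-v^\eps|_k+|p^\eps-q^\eps|_k\le C\eps^N .
\]
Such a family exists in the form $\sum_{j<N}\eps^j(u^j,p^j)$, with $(u^j,p^j)$ independent of $\eps$. In particular, $u^\eps=u^0+\eps u^1+O(\eps^2)$, where $u^1$ is causal and solenoidal, vanishes on $\partial\Omega$, and solves
\[
\partial_tu^1+u^0\cdot\nabla u^1+u^1\cdot\nabla u^0-\nu\Delta u^1+\nabla p^1=\dv S_2[u^0].
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:CN}, the residual of $(v^\eps,q^\eps,f)$ in \eqref{ibvp} is $O(\eps^N)$ in every $C^j$. Theorem~\ref{thm:wp} gives a solution within $C\eps^N$ of $(v^\eps,q^\eps)$. By uniqueness, it is $(u^\eps,p^\eps)$.

Equation \eqref{orderN} is polynomial in $v$ and its derivatives. Insert $\sum_{j<N}\eps^j(u^j,p^j)$. For $j\ge1$, the coefficient of $\eps^j$ is the Navier--Stokes system linearized at $u^0$, with a source depending only on $u^0,\dots,u^{j-1}$. The source is smooth and causal, so all compatibility conditions hold. The system with zero boundary values thus has a smooth causal solution; see~\cite{Temam82}. The remaining terms are $O(\eps^N)$.
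\end{proof}

Under (A4)$_2$, the rate $\eps$ in Theorem~\ref{thm:NS} is therefore attained whenever $\dv S_2[u^0]$ is not a gradient.

\section{Loss of stability without the symmetry assumption}\label{sec:counter}
Hadamard instability of viscoelastic models is classical~\cite{JRS}. We show that, without (A3), it can occur at arbitrarily small Weissenberg number. We work in the channel $\mathbb T^2\times(0,1)$, where the proof of Theorem~\ref{thm:wp} applies with $y-X$ periodic in the horizontal variables.

Let $m_0\ge0$ be smooth, nonincreasing, and supported in $[0,1]$, with $\int m_0=1$. Choose $m_1,m_2\in C_c^\infty(0,1)$ with $\int s^jm_i=\delta_{ij}$ for $j=0,1,2$. With brackets denoting matrix commutators, put
\begin{equation}\label{bad}
\cF(J)=\dev B_0+[[B_1,B_2],B_0],\qquad B_i=\int_0^1m_i(s)\big(e^{-J(s)}-I\big)\,ds .
\end{equation}
This fluid belongs to class (II), with $m=m_0$. It satisfies (A1), (A2), and (A4)$_N$ for every $N$.

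\begin{proposition}\label{prop:counter}
For the fluid \eqref{bad} in the channel, with $T=5$, the conclusion of Theorem~\ref{thm:wp} is false for a suitable set $\cU$.
\end{proposition}

\begin{proof}
Let $\varphi(t)$ be a smooth causal horizontal vector with $\varphi=(\cos t,\sin t)$ for $t\ge1$. Then $\bar u=x_3\varphi'$, $\bar p=0$, $\bar f=x_3\varphi''$ solves \eqref{ibvp} for every small $\eps$.

For a shear motion $y=X+\xi(t,X_3)$ with horizontal $\xi$, put $\sd(s)=\partial_3\xi(t)-\partial_3\xi(t-\eps s)$ and $\sd_i=\int m_i\sd$. Then
\[
e^{-J}-I=\sd\otimes e_3+e_3\otimes\sd+\sd\otimes\sd .
\]
The horizontal momentum equation is $\xi_{tt}=\eps^{-1}\partial_3\tau+f$, where
\[
\tau=\sd_0+(\sd_1\otimes\sd_2-\sd_2\otimes\sd_1)\sd_0+(\text{terms of degree five in }\sd).
\]
Linearize at $\xi=X_3\varphi$. A perturbation $v(t)\sin(n\pi X_3)$ with force $h(t)\sin(n\pi X_3)$ satisfies
\begin{equation}\label{mode}
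v''+\frac{n^2\pi^2}\eps\int_0^1L(t,s)\big(v(t)-v(t-\eps s)\big)\,ds=h,
\end{equation}
with a smooth real $2\times2$ kernel $L$ independent of $n$. Let $\Theta$ be the rotation by $\pi/2$. By isotropy, $L(t,s)=e^{t\Theta}L_0(s)e^{-t\Theta}$ for $t\ge2$.

The integral of $L$ in $s$ is the derivative of $\tau$ under addition of a constant to $\sd$. Such a change leaves $\sd_1$ and $\sd_2$ fixed. At the base flow, $\sd_1=\eps\varphi'+O(\eps^3)$ and $\sd_2=-\frac12\eps^2\varphi''+O(\eps^3)$. Hence
\[
A:=\int_0^1L_0\,ds=I+\tfrac12\eps^3\Theta+O(\eps^4).
\]
For small $\eps$, the eigenvalues of $A$ are not real. Fix such an $\eps$.

The function $e^{n\omega t}e^{t\Theta}v_0$ solves \eqref{mode} with $h=0$ for $t\ge2$ if $v_0$ is in the kernel of
\[
\Big(\omega+\frac\Theta n\Big)^2+\frac{\pi^2}\eps\Big(A-\int_0^1L_0(s)e^{-\eps s(n\omega+\Theta)}\,ds\Big).
\]
As $n\to\infty$, this matrix tends to $\omega^2+\pi^2\eps^{-1}A$, locally uniformly in $\re\omega>0$. The determinant of the limit has a zero $\omega_*$ in that half-plane. By Hurwitz's theorem, there are such solutions with $|v_0|=1$ and $\omega=\omega_n\to\omega_*$.

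Multiply them by a cut-off that vanishes for $t\le2$ and equals one for $t\ge3$. We obtain causal solutions $v_n$ of \eqref{mode}, with sources $h_n$ supported in $[2,4]$, such that, for large $n$,
\begin{equation}\label{growth}
|h_n|_j\le C_jn^{j+2}e^{4n\re\omega_n},\qquad|v_n'(5)|\ge e^{5n\re\omega_n}.
\end{equation}

Let $\cU$ consist of the triples $(\bar u,0,\bar f+\sigma h\sin(n\pi x_3))$. Here $h$ runs through the real and imaginary parts of the $h_n$, for a sequence of values $\eps\to0$. For each of these countably many $h$, we restrict $\sigma$ to a neighborhood of $0$ so small that $\cU$ is bounded in $C^\infty$.

Suppose that the conclusion of Theorem~\ref{thm:wp} holds. By uniqueness, the solutions are invariant under horizontal translations, so they are shear flows. By \eqref{stab}, the quotients $(u-\bar u)/\sigma$ are bounded in $C^k$ by $C|h\sin(n\pi x_3)|_{k+9}$. Along a sequence $\sigma\to0$, they converge in $C^{k-1}$ to the velocity of a causal solution of the linearized shear equation. Causal solutions of \eqref{mode} are unique, so
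\[
|v_n'(5)|\le Cn^{k+11}e^{4n\re\omega_n}.
\]
This contradicts \eqref{growth} for large $n$.
\end{proof}

\section*{Discussion}
Under (A1)--(A3), the retardation theorem passes from the constitutive equation to solutions, for flows of any size and with no-slip walls. The fluids of order $N$ describe these solutions correctly in the asymptotic sense, whatever the behavior of their own initial-value problems.

The results have limits. The flows start smoothly from rest, so initial layers are not covered. The instantaneous modulus $G(0)$ is finite, which allows the Doi--Edwards kernel but excludes those of Rouse and Zimm. Assumption (A1) asks for more than the differentiability at the rest history that suffices for \eqref{CN}, and we have not tried to minimize the number of derivatives. Finally, Proposition~\ref{prop:counter} shows that (A3) cannot be dropped from the stability theorem. It does not exclude convergence for particular flows of fluids that violate (A3).

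\end{document}
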